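\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}
\title{Integer values of multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every multilinear form with co-prime integer coefficients
represents every integer. More generally, we determine exactly when a
non-zero level set of a multilinear form over a number field satisfies
strong approximation away from a real or finite place; in particular, we
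confirm a prediction of Lagarias on cyclic systems of congruences.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{multilinear form} is a homogeneous polynomial, such as
$6xy+10xz+15yz$, that has degree at most $1$ in each variable. (Such forms
are also called multiaffine. We do not assume that the variables fall into
groups in each of which the form is linear.) Determinants, permanents,
elementary symmetric polynomials and the spanning tree polynomials of
graphs are all of this kind. B\"ottcher and Fukshansky~\cite{bf} raised the
problem of deciding which integral multilinear forms represent every
integer. The form must be \emph{primitive}, meaning that its coefficients
have no common factor. They showed that this suffices under additional
hypotheses, for instance when the non-zero coefficients are pairwise
co-prime. To our knowledge the general case has remained open.

A finer question is whether the solutions can be made to satisfy congruence
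conditions. One instance arose in Lagarias' study~\cite{lagarias} of the
system
\begin{equation}\label{eqn:cyclic}
\prod_{j\ne i}q_j\equiv s\pmod{|q_i|}\quad\text{for }i=1,\ldots,n,
\end{equation}
whose positive solutions for $s=1$ are the Giuga sequences of~\cite{bbbg}.
Call an integer solution \emph{proper} if $|q_i|\ge2$ for all $i$ and
$(q_1\cdots q_n,s)=1$. Lagarias showed that there are infinitely many
proper solutions if $s$ is co-prime to the product of the first $n$ terms of
Sylvester's sequence $2,3,7,43,\ldots$. He suggested that this product can
be replaced by $\gcd(2,n+1)$ and by nothing smaller, and proved this for
$n\le3$; see \cite[Theorem~1.2]{lagarias} and the remark following it.

Here we settle both problems. The forms in question may have only one more
variable than their degree, which puts them far outside the range of the
circle method~\cite{birch}, and their level sets are not in general
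homogeneous spaces.

\begin{theorem}\label{thm:main}
Every primitive multilinear form of positive degree with integer
coefficients represents every integer.
\end{theorem}

\begin{theorem}\label{thm:cyclic}
Let $n\ge2$ and $s\ne0$ be integers. Then \eqref{eqn:cyclic} has infinitely
many proper solutions if and only if $n$ is even or $s$ is odd.
\end{theorem}

Both follow from a general result. Let $K$ be a number field, $v_0$ a place
of $K$, and $\Ad^{v_0}$ the ring of ad\`eles of $K$ with the component at
$v_0$ omitted. A variety $V$ over $K$ satisfies \emph{strong approximation
off $v_0$} if $V(K)$ is dense in $V(\Ad^{v_0})$. For $K=\Q$ and
$v_0=\infty$, this implies that the integer points are dense in
$\prod_pV(\Z_p)$.

\begin{theorem}\label{thm:sa}
Let $F\ne0$ be a multilinear form of positive degree over $K$, let
$s\in K^\times$, and let $v_0$ be a real or finite place of $K$. Then the
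variety $F=s$ satisfies strong approximation off $v_0$ if and only if
neither of the following holds:
\begin{enumerate}
\item $F$ is reducible;
\item $F=F_1F_2+\alpha F_3^2$, where $F_1,F_2,F_3$ are multilinear forms of
positive degree over $K$, $\alpha\in K^\times$, and $\alpha s$ is a square
in $K_{v_0}$ but not in $K$.
\end{enumerate}
\end{theorem}
Note that there is no condition on the number of variables or on the
singularities of $F$, and that (2) cannot occur in odd degree. For
quadratic $F$ the theorem is classical, and (2) is the spinor obstruction
for ternary forms; see~\cite{ctx}. We show in \S\ref{sec:exceptional} that
every irreducible form satisfying (2) comes from a ternary quadratic form
by substitution.

\section{Equivalent points}\label{sec:equiv}
Let $F=\sum_Mc_Mx^M\ne0$ be a multilinear form of degree $d\ge1$ over $K$
in $x_1,\ldots,x_n$, where $x^M=\prod_{i\in M}x_i$. Let $V$ be the variety
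$F=s$, where $s\ne0$. Each ordering of the variables in a term of $F$
fibres an open subset of $V$ into affine spaces. In this section we study
which points can be joined by moving alternately along the fibres of
different orderings. We establish the following:
\begin{itemize}
\item
An adelic point that can be joined at every place to one rational point is
a limit of rational points; see Lemma~\ref{lem:key}.
\item
If $F$ is irreducible then, over each completion of $K$, every point can be
joined to one in a normal form, and two points in normal form can be joined
whenever certain quadratic forms attached to them are isometric; see
Propositions~\ref{prop:torus} and~\ref{prop:blocks}.
\end{itemize}

Throughout, $L$ denotes a field containing $K$. We write
$\partial_i=\partial/\partial x_i$ and $\partial_I=\prod_{i\in I}\partial_i$,
and we call $M$ a \emph{basis} if $c_M\ne0$. When only $L$-points are
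involved, we allow $s$ to be any element of $L^\times$.

\begin{definition}\hspace{1pt}
\begin{enumerate}
\item
A \emph{chain} is an ordering $(i_1,\ldots,i_d)$ of a basis $M$. To it we
attach the forms
$$
b_k=\partial_{i_{k+1}}\cdots\partial_{i_d}F\quad\text{for }k=0,\ldots,d,
$$
so that $b_0=c_M$ and $b_d=F$.
\item
Points $x,y\in V(L)$ are \emph{linked} if, for some chain,
$b_k(x)=b_k(y)\ne0$ for all $k$.
\item
They are \emph{equivalent}, written $x\sim y$, if they are the ends of a
finite sequence in $V(L)$ whose consecutive terms are linked.
\item
For a basis $M$, we let $T_M(L)$ be the set of $x\in V(L)$ with $x_j=0$ for
all $j\notin M$.
\end{enumerate}
\end{definition}
For $x\in T_M(L)$ and $I\subseteq M$ we have $c_Mx^M=s$ and
$\partial_IF(x)=s/x^I$. The connection between $\sim$ and strong
approximation is given by the following lemma.

\begin{lemma}\label{lem:key}\hspace{1pt}
\begin{enumerate}
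\item
Fix a chain with basis $M$. Given $z\in L^{n-d}$ and
$\beta_1,\ldots,\beta_d\in L^\times$, there is a unique $x\in L^n$ with
$(x_j)_{j\notin M}=z$ and $b_k(x)=\beta_k$ for $k=1,\ldots,d$.
\item
If $x\sim y$ in $V(L)$ then there is a polynomial map
$\Phi\colon\A^m\times\A^n\to\A^n$, defined over $K$, such that
$\Phi(0,w)=w$ and $F(\Phi(t,w))=F(w)$ identically, and $\Phi(t,x)=y$ for
some $t\in L^m$.
\item
Let $v_0$ be any place, $x\in V(K)$ and $(y_v)\in V(\Ad^{v_0})$. If
$x\sim y_v$ in $V(K_v)$ for every $v\ne v_0$, then $(y_v)$ lies in the
closure of $V(K)$.
\end{enumerate}
\end{lemma}
\begin{remark}
Part (3) imitates the usual proof of strong approximation for groups
generated by unipotent elements; cf.\ \cite[Chapter~7]{pr}. In (2) we
rescale the parameter of a flow by an invariant function, a standard device
in affine geometry; see~\cite{afkkz}.
\end{remark}
\begin{proof}\hspace{1pt}
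\begin{enumerate}
\item
We have
\begin{equation}\label{eqn:triangular}
b_k=x_{i_k}b_{k-1}+g_k,
\end{equation}
where $b_{k-1}$ and $g_k$ involve only $z$ and
$x_{i_1},\ldots,x_{i_{k-1}}$. Hence we may solve successively for
$x_{i_1},\ldots,x_{i_d}$. This gives $x_{i_k}=h_k(z,\beta)$, where
$h_k\in K[z,\beta_1^{\pm1},\ldots,\beta_d^{\pm1}]$.

\item
By composing maps, we may assume that $x$ and $y$ are linked by a chain.
Choose $N$ such that, with $\Pi=(\beta_1\cdots\beta_d)^N$, every $\Pi h_k$
is a polynomial. Then
$$
\tilde h_k(t,z,\beta)=h_k(z+\Pi t,\beta)-h_k(z,\beta)
$$
is a polynomial in $t\in\A^{n-d}$, $z$ and $\beta$. For $w\in\A^n$, put
$z=(w_j)_{j\notin M}$ and $\beta_k=b_k(w)$. Let $\Phi(t,w)$ be obtained from
$w$ by replacing $z$ by $z+\Pi t$ and adding $\tilde h_k(t,z,\beta)$ to
$w_{i_k}$ for each $k$.

Where $\Pi\ne0$, this is the point with the same values of the $b_k$ as $w$
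and with coordinates $z+\Pi t$ outside $M$. Thus $F(\Phi(t,w))=F(w)$ on a
dense open set, and so identically. Since $\Pi\ne0$ at $x$, we can choose
$t$ so that $\Phi(t,x)$ agrees with $y$ outside $M$, and then $\Phi(t,x)=y$
by (1).

\item
Write $V(\OO_v)=V(K_v)\cap\OO_v^n$. Consider an open neighbourhood
$\prod_{v\ne v_0}U_v$ of $(y_v)$ with $U_v=V(\OO_v)$ for almost all $v$. Let
$S$ be the finite set of $v\ne v_0$ for which $x\notin U_v$. For each
$v\in S$, part (2) gives a map $\Phi_v$ over $K$ carrying $x$ to $y_v$.
Applying these maps to $x$ one after another, with independent parameters,
we obtain a morphism $\Psi\colon\A^m\to V$ over $K$ with $\Psi(0)=x$. For
$v\in S$ we have $y_v\in\Psi(K_v^m)$, as we see by setting the parameters of
the other maps equal to $0$.

Thus $\Psi^{-1}(U_v)\subseteq K_v^m$ is open and non-empty for every
$v\ne v_0$, and it contains $\OO_v^m$ for almost all $v$. Since $K$ is dense
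in $\Ad^{v_0}$, there is a $t\in K^m$ with $\Psi(t)\in U_v$ for all
$v\ne v_0$.
\end{enumerate}
\end{proof}

\subsection{Points of minimal support}
Equivalences for a derivative of $F$ give rise to equivalences for $F$, as
follows.
\begin{lemma}\label{lem:minor}
Let $I\subseteq J\subseteq\{1,\ldots,n\}$ with $|I|<d$, and let $F'$ be
obtained from $\partial_IF$ by setting $x_j=0$ for $j\notin J$. Suppose that
$x\in T_M(L)$ and $y\in T_{M'}(L)$, where $I\subseteq M\cap M'$ and
$M\cup M'\subseteq J$, and that $x_i=y_i$ for $i\in I$. If the projections
of $x$ and $y$ to $L^{J\setminus I}$ are equivalent on the variety
$F'=s/x^I$, then $x\sim y$.
\end{lemma}
\begin{proof}
Put $e=d-|I|$ and list the elements of $I$ as $i_{e+1},\ldots,i_d$. Appending
this list to any chain for $F'$ gives a chain for $F$, and the forms
$b_e,\ldots,b_d$ are the same for all chains obtained in this way.

Given $w\in L^{J\setminus I}$ with $F'(w)=s/x^I$, extend it by $0$ outside
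$J$. By \eqref{eqn:triangular} there is a unique way to supply coordinates
in $I$ so that the resulting point $\hat w$ satisfies
$$
b_k(\hat w)=\frac{s}{x_{i_{k+1}}\cdots x_{i_d}}\quad\text{for }k=e,\ldots,d.
$$
Then $\hat w\in V(L)$, and $w\mapsto\hat w$ takes linked points to linked
points. It takes the projections of $x$ and $y$ to $x$ and $y$.
\end{proof}

\begin{proposition}\label{prop:torus}
For any basis $M$, every point of $V(L)$ is equivalent to a point of
$T_M(L)$.
\end{proposition}
\begin{proof}
Let $x\in V(L)$. By Euler's identity, a form of positive degree that does
not vanish at $x$ has a partial derivative that does not vanish at $x$.
Applying this $d$ times, we find a chain with $b_k(x)\ne0$ for all $k$. By
Lemma~\ref{lem:key}(1) with $z=0$, $x$ is linked to a point of $T_{M'}(L)$,
where $M'$ is the basis of that chain.

It remains to show that every point of $T_{M'}(L)$ is equivalent to one of
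$T_M(L)$. We use induction on $|M\setminus M'|$, for all forms at once, and
may assume that $M\ne M'$. By Lemma~\ref{lem:minor} with $I=M\cap M'$ and
$J=M\cup M'$, we may also assume that $\{1,\ldots,n\}$ is the disjoint union
of $M$ and $M'$. If there is a third basis then it meets both $M$ and $M'$,
and we apply the inductive hypothesis twice.

Otherwise $F=c_Mx^M+c_{M'}x^{M'}$. Take any $x\in T_{M'}(L)$ and
$y\in T_M(L)$, and order $M'$ and $M$. Let $w$ be obtained from $x+y$ by
halving the last coordinate in $M'$ and the last coordinate in $M$. Then
$F(w)=s$, and $w$ is linked to $x$ by the first ordering and to $y$ by the
second.
\end{proof}

\subsection{Swapping two variables}
For the rest of \S\ref{sec:equiv} we fix a basis $M$ and write $T=T_M$.
Dividing $F$ and $s$ by $c_M$, we assume that $c_M=1$. Let
$z=(x_k)_{k\notin M}$ denote the remaining variables. For $R\subseteq M$ put
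$F_R=\partial_{M\setminus R}F$. Then
$$
F_R=\sum_{A\subseteq R}m_A(z)x^{R\setminus A},
$$
where $m_A$ is a multilinear form of degree $|A|$, possibly zero, that does
not depend on $R$, and $m_\varnothing=1$.

For $x\in T(L)$, distinct $i,j\in M$ and $\lambda\in L^\times$, let
$x[i,j;\lambda]\in T(L)$ be obtained from $x$ by dividing $x_i$ by $\lambda$
and multiplying $x_j$ by $\lambda$.

\begin{lemma}\label{lem:swap}
Let $x\in T(L)$ and $R\subseteq M$, and let $i,j\in R$ be distinct.
\begin{enumerate}
\item
Suppose that some variable occurs in $m_R$ but not in $m_A$ for any
$A\subsetneq R$. Then $x\sim x[i,j;\lambda]$ for every $\lambda\in L^\times$.
\item
Suppose that $R$ is the disjoint union of $A\ni i$ and $B\ni j$, and that
$F_R=F_AF_B+\kappa(z)$. Then $x\sim x[i,j;\lambda]$ for every non-zero
$\lambda$ of the form $1-\kappa(z)/x^R$ with $z\in L^{n-d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
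By Lemma~\ref{lem:minor} we may work on the variety $F_R=\sigma$, where
$\sigma=x^R$. We compare two chains $(i_1,\ldots,i_{e-2},i,j)$ and
$(i_1,\ldots,i_{e-2},j,i)$ with basis $R$. They share the forms
$b_0,\ldots,b_{e-2}$, and their next forms are $\partial_jF_R$ and
$\partial_iF_R$, respectively. Write
$$
F_R=b_{e-2}x_ix_j+Cx_i+Dx_j+E,
$$
where $C,D,E$ do not involve $x_i$ or $x_j$. Then
\begin{equation}\label{eqn:rayleigh}
\partial_iF_R\cdot\partial_jF_R=b_{e-2}F_R+\Delta,
\quad\text{where }\Delta=CD-b_{e-2}E.
\end{equation}
(The polynomial $\Delta$ is known as a Rayleigh difference;
cf.~\cite{branden}.) Put $\beta=b_{e-2}(x)=\sigma/(x_ix_j)$.

Given $z\in L^{n-d}$, let $\xi(z)$ be the unique values of the variables
indexed by $i_1,\ldots,i_{e-2}$ for which $b_1,\ldots,b_{e-2}$ take the same
values as at $x$. Set
$$
\lambda=1+\frac{\Delta(z,\xi(z))}{\beta\sigma},
$$
and suppose that $\lambda\ne0$. Since $\beta\ne0$, we can complete
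$(z,\xi(z))$ to a point $w$ with
$$
\partial_jF_R(w)=\beta x_i\quad\text{and}\quad
\partial_iF_R(w)=\lambda\beta x_j.
$$
By \eqref{eqn:rayleigh} we have $F_R(w)=\sigma$. The first chain links $w$
to $x$, and the second links $w$ to $x[i,j;\lambda]$.

In case (1), the variable in question does not occur in
$b_1,\ldots,b_{e-2}$, $C$ or $D$, and it occurs in $E$ only through the
summand $m_R(z)$. Hence $\xi(z)$ does not depend on it. For suitable values
of the other entries of $z$, $\lambda$ is therefore a polynomial of degree
exactly $1$ in that variable, and takes every value.

In case (2) we have $b_{e-2}=\partial_iF_A\cdot\partial_jF_B$ and
$\partial_iF_R\cdot\partial_jF_R=b_{e-2}F_AF_B$. Thus
$\Delta=-b_{e-2}\kappa$, and $\lambda=1-\kappa(z)/\sigma$.
\end{proof}

\begin{lemma}\label{lem:norms}
Let $\delta\in L^\times$, and let $H\subseteq L^\times$ be the group
generated by the non-zero values of $1-\delta t^2$ for $t\in L$. Then $H$
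contains every non-zero $a^2-\delta b^2$ with $a,b\in L$.
\end{lemma}
\begin{proof}
We use the identity
$$
(1-\delta t^2)(1-\delta u^2)=(1+\delta tu)^2-\delta(t+u)^2.
$$
Since $L$ is infinite, for any $a\in L$ we can choose $t,u$ with
$1+\delta tu=a$ so that the left-hand side is non-zero. If $a\ne0$ then the
right-hand side is $a^2$ times a generator of $H$. Hence $H$ contains all
squares, and the case $a\ne0$ of the lemma follows. Taking $a=0$, we find
that $-\delta\in H$, which gives the remaining case.
\end{proof}

\subsection{Blocks}
Now let $s\in K^\times$. For $i,j\in M$, write $i\approx j$ if $i=j$, or if
$x\sim x[i,j;\lambda]$ for every place $v$, every $x\in T(K_v)$ and every
$\lambda\in K_v^\times$. This is an equivalence relation on $M$, and we call
its classes $B_1,\ldots,B_r$ the \emph{blocks}. By definition, the
equivalence class of $x\in T(K_v)$ depends only on the products
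$x^{B_1},\ldots,x^{B_r}$. We write $\langle a_1,\ldots,a_r\rangle$ for the
diagonal quadratic form with the given coefficients.

\begin{proposition}\label{prop:blocks}
Suppose that $F$ is irreducible. Then there are
$\mu_1,\ldots,\mu_r\in K^\times$ such that, with
$$
q_x=\langle\mu_1x^{B_1},\ldots,\mu_rx^{B_r}\rangle,
$$
the following hold.
\begin{enumerate}
\item
For any place $v$ and $x,y\in T(K_v)$, if $q_x$ and $q_y$ are isometric over
$K_v$ then $x\sim y$.
\item
If $r=2$ then $F=F_{B_1}F_{B_2}+\kappa(z)$, where $\kappa$ is a form of
degree at most $2$ in each variable that takes a value in
$-\mu_1\mu_2K^{\times2}$ on $K^{n-d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
This is clear if $r=1$, so assume that $r\ge2$. Call distinct blocks $A,B$
\emph{adjacent} if $F_{A\cup B}=F_AF_B+\kappa(z)$, where the restriction of
$\kappa$ to some parametrized line over $K$ is $\alpha t^2$ with
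$\alpha\in K^\times$. We first show that the resulting graph on the blocks
is connected.

Partition $M$ into non-empty sets $P$ and $Q$, each a union of blocks. If
$m_R=m_{R\cap P}m_{R\cap Q}$ for all $R\subseteq M$ then $F=F_PF_Q$, contrary
to hypothesis. Hence there is a set $R$, minimal under inclusion, for which
$$
\kappa=m_R-m_Am_B\ne0,\quad\text{where }A=R\cap P\text{ and }B=R\cap Q.
$$
The sets $A$ and $B$ are non-empty, and $F_R=F_AF_B+\kappa$ by minimality.
Moreover, $\kappa$ is a form of degree $|R|$, and of degree at most $2$ in
each variable. Fix $i\in A$ and $j\in B$. Since $i\not\approx j$,
Lemma~\ref{lem:swap}(2) shows that
\begin{equation}\label{eqn:notonto}
\kappa\colon K_v^{n-d}\to K_v\text{ fails to be surjective for some }v.
\end{equation}
We claim that $A$ and $B$ are adjacent blocks.

First, $R$ is a union of blocks. If not, there are $k\in R$ and
$l\in M\setminus R$ with $k\approx l$. Choose $z\in K^{n-d}$ with
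$\kappa(z)\ne0$, and let $x\in T(K_v)$ and $\lambda\in K_v\setminus\{0,1\}$.
Without changing the class of $x$, we can rescale $x_k$ and $x_l$ so that
$x^R=\kappa(z)/(1-\lambda)$, apply Lemma~\ref{lem:swap}(2), and undo the
rescaling. This gives $x\sim x[i,j;\lambda]$, so that $i\approx j$, a
contradiction.

Next, a non-constant multilinear polynomial is surjective, so by
\eqref{eqn:notonto} some variable has degree $2$ in $\kappa$. It must occur
in both $m_A$ and $m_B$. For $A'\subsetneq A$ the product
$m_{A'}m_B=m_{A'\cup B}$ is multilinear, so the variable does not occur in
$m_{A'}$. By Lemma~\ref{lem:swap}(1), $A$ lies in a single block, and the
same holds for $B$. Thus $A$ and $B$ are blocks.

Finally, choose a monomial of $\kappa$ whose set of variables is minimal,
and set all other variables equal to $0$. What remains of $\kappa$ is
non-zero and divisible by each remaining variable. Call one of them $t$, and
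give the others suitable values in $K$. We obtain a non-zero polynomial
$\alpha t^2+\gamma t$. If $\gamma\ne0$ then, for every $v$, the image of
$\kappa$ contains a neighbourhood of $0$ in $K_v$, and by homogeneity it is
all of $K_v$. This contradicts \eqref{eqn:notonto}, so $\gamma=0$. The claim
follows, and so the graph is connected.

\medskip
Choose a spanning tree of the graph. Then choose the $\mu_k$ so that
$\mu_k\mu_l\in-\alpha K^{\times2}$ whenever $\{B_k,B_l\}$ is an edge of the
tree with constant $\alpha$. Assertion (2) is now immediate.

To prove (1), represent $x\in T(K_v)$ by the tuple $a=(a_1,\ldots,a_r)$,
where $a_k=\mu_kx^{B_k}$. The tuples that occur are those with product
$s\mu_1\cdots\mu_r$, and the tuple determines the class of $x$. By a
\emph{move} at $\{k,l\}$ we mean replacing $(a_k,a_l)$ by a pair
$(a_k',a_l')$ such that
$$
a_k'a_l'=a_ka_l\quad\text{and}\quad
\langle a_k',a_l'\rangle\cong\langle a_k,a_l\rangle.
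$$

Suppose that $\{B_k,B_l\}$ is an edge of the tree, and put
$\delta=\alpha/(x^{B_k}x^{B_l})$. Then
$\langle a_k,a_l\rangle\cong a_l\langle1,-\delta\rangle$, so in any move at
$\{k,l\}$ the ratio $a_l'/a_l$ is represented by $\langle1,-\delta\rangle$.
By Lemma~\ref{lem:swap}(2), replacing $(a_k,a_l)$ by
$(a_k/\lambda,\lambda a_l)$ preserves the class of $x$ whenever
$\lambda=1-\delta t^2\ne0$. It also preserves $\delta$. Hence, by
Lemma~\ref{lem:norms}, every move at an edge of the tree preserves the
class. Interchanging $a_k$ and $a_l$ is a move, and the transpositions along
a tree generate the symmetric group. It follows that all moves preserve the
class.

Witt's chain equivalence theorem \cite[Theorem~I.5.2]{lam} states that any
two isometric diagonal forms are joined by a sequence of steps, each of
which replaces a pair of coefficients by a pair defining an isometric binary
form. We turn each step into a move by multiplying one of the two new
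coefficients by a square. Thus, if $q_x\cong q_y$, moves take the tuple of
$x$ to one that agrees entry by entry with that of $y$ up to squares. Moves
of the form $(a_k,a_r)\mapsto(t^2a_k,t^{-2}a_r)$ then make the first $r-1$
entries agree exactly. The last entries agree because the products are
equal.
\end{proof}

\section{Strong approximation}
In this section we prove Theorem~\ref{thm:sa}.

\subsection{Sufficiency}
The Hasse invariant of $\langle a_1,\ldots,a_r\rangle$ over $K_v$ is the
product of Hilbert symbols $\prod_{k<l}(a_k,a_l)_v$. We need the following
existence theorem \cite[72:1]{omeara}. Let $\pi\in K^\times$, and suppose
that for every place $v$ we are given a quadratic form over $K_v$ of rank
$r$ and determinant $\pi$. If their Hasse invariants are almost all $1$ and
have product $1$, then there is a quadratic form over $K$ of determinant
$\pi$ that is isometric to the given one at every place.

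Suppose that neither (1) nor (2) of Theorem~\ref{thm:sa} holds. These
conditions are unchanged if we divide $F$ and $s$ by the same constant, so we
may adopt the notation of Proposition~\ref{prop:blocks}. Put
$\pi=s\mu_1\cdots\mu_r$. Every quadratic form over $L$ of rank $r$ and
determinant $\pi$ is isometric to $q_x$ for some $x\in T(L)$.

Let $U\subseteq V(\Ad^{v_0})$ be open and non-empty. It contains a point
$(y_v)$ whose components are almost all equal to a fixed $x_0\in T(K)$. By
Proposition~\ref{prop:torus}, for each $v\ne v_0$ there is an
$x_v\in T(K_v)$ with $x_v\sim y_v$, and we take $x_v=x_0$ for almost all
$v$. Choose also any $x_{v_0}\in T(K_{v_0})$. It suffices to arrange that
\begin{equation}\label{eqn:product}
\text{the Hasse invariants of the $q_{x_v}$ have product $1$.}
\end{equation}
Indeed, there is then an $x\in T(K)$ with $q_x\cong q_{x_v}$ for all $v$.
Proposition~\ref{prop:blocks}(1) gives $x\sim y_v$ for all $v\ne v_0$, and
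$U$ meets $V(K)$ by Lemma~\ref{lem:key}(3).

If $r=1$ then \eqref{eqn:product} is trivial. For $r\ge2$, note that
$\langle u,c/u\rangle$ has Hasse invariant $(u,-c)_v$, which takes both values
as $u$ varies unless $-c$ is a square in $K_v$.

Suppose that $r\ge3$. Since $v_0$ is not complex, we can choose the last
$r-2$ coefficients of $q_{x_{v_0}}$ so that the product $c$ of the first two
has $-c\notin K_{v_0}^{\times2}$. Hence both Hasse invariants are available
at $v_0$, and we can satisfy \eqref{eqn:product}.

Now let $r=2$. If $-\pi$ is not a square in $K_{v_0}$ then again both
invariants are available at $v_0$. If $-\pi$ is a square in $K$ then all of
the invariants are $1$. We may therefore assume that $-\pi$ is a square in
$K_{v_0}$ but not in $K$. Write $F=F_{B_1}F_{B_2}+\kappa$ as in
Proposition~\ref{prop:blocks}(2).

Suppose that $\kappa$ were a proper power over $\overline K$. Since it has
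degree at most $2$ in each variable, we would have $\kappa=\alpha G^2$ for a
multilinear form $G$. Normalizing one coefficient of $G$ to be $1$, we see
that $G$ and $\alpha$ are defined over $K$. Then
$\alpha\in-\mu_1\mu_2K^{\times2}$, so $\alpha s\in-\pi K^{\times2}$, and
condition (2) of the theorem would hold.

Thus $\kappa$ is not a proper power. Hence $st^d-\kappa(z)$ is irreducible
over $\overline K(z)$, and the variety $\kappa=s$ is absolutely irreducible.
By the Lang--Weil estimate~\cite{lw} and Hensel's lemma, it has a point over
$K_w$ for almost all places $w$. Choose such a $w$ at which $-\pi$ is not a
square; necessarily $w\ne v_0$. The point is non-singular by Euler's
identity, so $1-\kappa(z)/s$ takes every value in a neighbourhood of $0$ in
$K_w$. Its non-zero values therefore generate $K_w^\times$, and by
Lemma~\ref{lem:swap}(2) all points of $T(K_w)$ are equivalent. We may thus
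replace $x_w$ by a point with either Hasse invariant, and so satisfy
\eqref{eqn:product}.\qed

\subsection{The exceptional forms}\label{sec:exceptional}
\begin{lemma}\label{lem:exceptional}
Let $F=F_1F_2+\alpha F_3^2$ be an irreducible multilinear form of degree
$d$, where the $F_i$ are multilinear forms of positive degree and
$\alpha\in K^\times$. Then:
\begin{enumerate}
\item
there are non-zero multilinear forms $G_1,\ldots,G_m$ of degree $d/2$ in
disjoint sets of variables, with $m\ge3$, and constants
$c_{ab}\in K^\times$, such that
$$
F=\sum_{a<b}c_{ab}G_aG_b;
$$
\item
the map $(F_1,F_2,F_3)\colon L^n\to L^3$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mathbf F=(F_1,F_2,F_3)$ and $Q(u)=u_1u_2+\alpha u_3^2$. Since $F$ has
no term in $x_k^2$, we have
$$
\partial_kF_1\cdot\partial_kF_2=-\alpha(\partial_kF_3)^2.
$$
If $\partial_kF_3=0$ then at most one of the three derivatives is non-zero.
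Otherwise all three are proportional, because non-zero multilinear
polynomials are squarefree. In either case $\partial_k\mathbf F$ is a
polynomial times a constant vector that is isotropic for $Q$.

Thus each variable occurring in $\mathbf F$ determines an isotropic line,
which contains the coefficient vector of every monomial involving that
variable. Grouping the variables according to their lines, we obtain
$\mathbf F=\sum_{a=1}^mG_ae_a$. Here the $G_a$ are non-zero multilinear forms
in disjoint sets of variables, and the $e_a$ are pairwise non-proportional
isotropic vectors. Applying $Q$ gives the formula in (1). We have
$c_{ab}\ne0$ since $Q$ does not vanish on any plane. As $F$ is irreducible,
$m\ge3$, and it follows that every $G_a$ has degree $d/2$.

Three points of a smooth conic are never collinear, so the $e_a$ span $K^3$.
The $G_a$ take arbitrary values independently, and (2) follows.
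\end{proof}

We can now prove the necessity in Theorem~\ref{thm:sa}. If $F$ is
irreducible and satisfies (2), put $\delta=\alpha s$. If $F$ is reducible,
write $F=F_1F_2$, where $F_1$ and $F_2$ are non-constant multilinear forms,
necessarily in disjoint variables. In that case let $\delta\in K^\times$ be
any non-square that is a square in $K_{v_0}$. In both cases $F_1$ takes every
non-zero value on $V(L)$.

Let $S$ be a finite set of places, not containing $v_0$, with the following
properties. It contains all other archimedean places, and a place $w$ at
which $\delta$ is not a square. Outside $S\cup\{v_0\}$, the $F_i$ have
integral coefficients and $2$, $s$ and $\delta$ are units.

Strong approximation would give an $x\in V(K)$, integral outside
$S\cup\{v_0\}$, such that $F_1(x)\ne0$ and
$$
(F_1(x),\delta)_w=-1,\qquad
(F_1(x),\delta)_v=1\quad\text{for }v\in S\setminus\{w\}.
$$
The symbol is $1$ wherever $\delta$ is a square, in particular at $v_0$. At
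any other place outside $S$, the product $F_1(x)F_2(x)$ is a unit, since it
equals $s$ or $s-\alpha F_3(x)^2$. Hence $F_1(x)$ is a unit there and the
symbol is again $1$. This contradicts Hilbert reciprocity, and completes the
proof of Theorem~\ref{thm:sa}.\qed

\begin{remarks}\label{rem:examples}\hspace{1pt}
\begin{enumerate}
\item
The elementary symmetric polynomial $e_d(x_1,\ldots,x_n)$ satisfies neither
(1) nor (2) of Theorem~\ref{thm:sa} if $3\le d<n$. Indeed, every
$d$-element set is a basis. In a product $F_1F_2$, all bases contain the
same number of variables of $F_1$, which is incompatible with exchanging a
variable of $F_1$ for one of $F_2$. In Lemma~\ref{lem:exceptional}, no basis
contains variables from three of the $G_a$.
\item
In both exceptional cases, the variables of $F$ fall into at least two
classes such that any two variables from different classes occur together in
some term. Hence the exceptions do not arise for the permanent of a
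$d\times d$ matrix, in which two entries in the same row or column never
occur together.
\end{enumerate}
\end{remarks}

\section{Integer solutions}
We now take $K=\Q$ and $v_0=\infty$.

\subsection{Primitive forms}
Although strong approximation can fail for the forms in
Lemma~\ref{lem:exceptional}, this does not prevent the existence of
solutions.

\begin{lemma}\label{lem:quadratic}
Let $Q=\sum_{a<b}c_{ab}x_ax_b$, where the $c_{ab}$ are non-zero integers with
no common factor. Then $Q$ represents every integer $s\ne0$.
\end{lemma}
\begin{proof}
Let $a,b,c$ be distinct. A point of $T_{\{a,b\}}(\Q)$ is linked, by the chain
$(b,a)$, to the point of $T_{\{a,c\}}(\Q)$ with the same $a$th coordinate,
since $\partial_aQ=s/x_a$ at both. For $u\in\Q^\times$, put
$$
x(u)=\bigl(u,\,s/(c_{12}u),\,0,\ldots,0\bigr).
$$
For each pair $\{a,b\}$, it follows that $x(u)$ is equivalent to a point of
$T_{\{a,b\}}(\Q)$ having a coordinate $\gamma_{ab}u^{\pm1}$, where
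$\gamma_{ab}\in\Q^\times$ and the sign do not depend on $u$.

For each prime $p\mid c_{12}$, choose a pair with $p\nmid c_{ab}$, and
prescribe the $p$-adic valuation of $u$ so that $\gamma_{ab}u^{\pm1}$ is a
$p$-adic unit. The corresponding point of $T_{\{a,b\}}(\Q)$ is then
$p$-integral. At all other primes let $u$ be a unit, so that $x(u)$ itself is
$p$-integral. For this $u$, the point $x(u)$ is equivalent at every prime $p$
to a solution in $\Z_p$. By Lemma~\ref{lem:key}(3), there is a solution in
$\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We solve $F=s$ by induction on the degree, and may assume that $s\ne0$. If
$F$ is reducible then, by Gauss' lemma, it is a product of two primitive
multilinear forms of smaller degree in disjoint variables. We make one of
them equal to $s$ and the other equal to $1$.

Next suppose that $F$ is irreducible and satisfies (2) of
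Theorem~\ref{thm:sa}. Write $F=\sum_{a<b}c_{ab}G_aG_b$ as in
Lemma~\ref{lem:exceptional}, scaling each $G_a$ to be integral and primitive.
The products $G_aG_b$ are primitive and have no monomials in common, so the
$c_{ab}$ are integers with no common factor. By induction the $G_a$ take
arbitrary integer values independently, and Lemma~\ref{lem:quadratic}
applies.

In the remaining case, which includes degree $1$, strong approximation
holds. For each prime $p$ there is a basis $M$ with $p\nmid c_M$. We get a
solution in $\Z_p$ by setting one variable in $M$ equal to $s/c_M$, the
others in $M$ equal to $1$, and the rest equal to $0$. Thus the open set
$\prod_pV(\Z_p)$ is non-empty, and so contains a rational point.
\end{proof}

\subsection{Cyclic systems of congruences}
\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Suppose first that $n$ is even or $s$ is odd. Any solution in non-zero
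integers of
\begin{equation}\label{eqn:symmetric}
e_{n-1}(q_1,\ldots,q_n)=s
\end{equation}
satisfies \eqref{eqn:cyclic}. For $n=2$ and $n=3$, the cases treated
in~\cite{lagarias}, we may take $(t,s-t)$ with $t\equiv1\pmod s$ and
$(t,1-t,t^2-t+s)$ with $t\equiv2\pmod s$, respectively, where $t$ is large.

For $n\ge4$, \eqref{eqn:symmetric} satisfies strong approximation, by
Theorem~\ref{thm:sa} and Remarks~\ref{rem:examples}(1). It has the integer
solution $(s,1,\ldots,1,0)$, and it can be solved for the last variable as
\begin{equation}\label{eqn:last}
q_n=\frac{s-q_1\cdots q_{n-1}}{e_{n-2}(q_1,\ldots,q_{n-1})}.
\end{equation}
Let $p\mid s$. We can choose units $q_1,\ldots,q_{n-1}\in\Z_p$ such that
$\sum_{i<n}q_i^{-1}$ is a unit. For odd $p$ this excludes at most one residue
class of $q_1$, and for $p=2$ it is automatic because $n$ is even. Then
\eqref{eqn:last} is a unit as well.

Next, fix a prime $\ell\nmid s$ and an integer $H\ge1$. The right-hand side
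of \eqref{eqn:last} is a non-constant rational function, and its denominator
is a unit on a non-empty open subset of $\Z_\ell^{n-1}$. Hence there is a
solution in $\Z_\ell$ with no coordinate in $\{0,\pm1,\ldots,\pm H\}$.

The conditions at $\ell$ and at the primes dividing $s$ are open. We
therefore obtain an integer solution with $(q_1\cdots q_n,s)=1$ and
$\min|q_i|>H$. Since $H$ is arbitrary, there are infinitely many proper
solutions.

Conversely, suppose that $n$ is odd and $s$ is even. In a proper solution
the $q_i$ are pairwise co-prime, since a prime dividing two of them would
divide $s$. Hence, as in \cite[Lemma~2.1]{lagarias},
$$
m=\frac{e_{n-1}(q_1,\ldots,q_n)-s}{q_1\cdots q_n}
=\sum_{i=1}^n\frac1{q_i}-\frac{s}{q_1\cdots q_n}
$$
is an integer. It is bounded, and it is odd because all of the $q_i$ are odd.

If there were infinitely many proper solutions, we could find a sequence of
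them along which $m$ is constant, the $q_i$ with $i$ in some set
$I\subsetneq\{1,\ldots,n\}$ are constant, and $|q_i|\to\infty$ for
$i\notin I$. In the limit, $\sum_{i\in I}1/q_i=m\ne0$. Then $I$ is non-empty,
and the left-hand side has denominator $\prod_{i\in I}|q_i|>1$ in lowest
terms, which is impossible.
\end{proof}

\section{Related questions}
We close with some questions that our results do not settle.
\begin{itemize}
\item\emph{For which $F$ does strong approximation hold off a complex place?}
There are further exceptions. For $F=e_{n-1}(x_1,\ldots,x_n)$ with $n\ge4$,
the quadratic form $\sum x_iy_i^2$ on the hyperplane $\sum y_i=0$ has
determinant $F(x)$. Its Hasse invariant is locally constant on $V(K_v)$, is
$1$ on $V(\OO_v)$ for almost all $v$, and takes both values at every finite
place. The product formula therefore rules out strong approximation off a
complex place. It would be interesting to know whether every irreducible
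exception comes from a symmetric determinant in this way.

\item\emph{How large is the smallest solution?}
The map $\Psi$ in the proof of Lemma~\ref{lem:key} may have very large
degree, and we have not attempted to bound the solutions that it produces.
In particular, we do not know whether, for fixed $n$, the equation in
Theorem~\ref{thm:main} always has a solution bounded by a polynomial in $|s|$
and the height of $F$.

\item\emph{Is there a Giuga sequence with only odd terms?}
This question from~\cite{bbbg} concerns the positive proper solutions of
\eqref{eqn:cyclic} with $s=1$. These are finite in number for each $n$, by
\cite[Theorem~1.1]{lagarias}. The solutions constructed here always have
mixed signs once $\min|q_i|$ is large, so our method does not apply.
\end{itemize}

\end{document}
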